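\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcounter{rem}
\newcommand{\rem}{\par\medskip\refstepcounter{rem}\noindent{\sc Remark \therem}\ }
\newcommand{\bPf}{\noindent{\sc Proof}\ }
\newcommand{\ePf}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{\tilde\kappa}
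\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Fitt}{{\rm Fitt}}
\newcommand{\Log}{{\rm Log}}
\begin{document}
\title{Cyclotomic Units and the Fitting Ideal of the Class Group of a Real Abelian Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Solomon's real analogue of Stickelberger's Theorem obtains annihilators of ideal classes by evaluating Galois-equivariant functionals at a cyclotomic unit. We sharpen it to an equality: we determine the Fitting ideal of the class group of every real abelian field over the integral group ring, at all primes including $2$. For odd $p$ we also give, in closed form, an annihilator which contains Solomon's and equals the Fitting ideal on every non-principal factor of the $p$-adic group ring. Solomon's ideal therefore lies in the Fitting ideal on these factors. We show that it need not do so on the principal factor.
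\end{abstract}

\section{Introduction}
Let $F\neq\Q$ be a real abelian field with Galois group $G$, conductor $f$, unit group $E$ and class group $\Cl(F)$, and let $p$ be an odd prime. For any abelian field $K$ and $n\geq0$, let $K_n^+$ be the maximal real subfield of $K_n=K(\mu_{p^{n+1}})$, let $G_n^+=\Gal(K_n^+/\Q)$ and let $A_n^+$ be the $p$-part of $\Cl(K_n^+)$. Put $K_\infty=\bigcup K_n$ and $X_\infty^+=\varprojlim A_n^+$.

In \cite{So}, Solomon constructs ideals $\fD_n\subset\Z_p[G_n^+]$, with limit $\fD_\infty$, which consist of the values of equivariant functionals at a cyclotomic unit. His main annihilation theorem \cite[Thm.~2]{So} states that $\fD_\infty$ kills $X_\infty^+$ and that $\fD_n$ kills $A_n^+$ if $K_\infty/K_n$ is totally ramified above $p$. (For other $n$ one first multiplies by the augmentation ideal.) When $K=\Q$ he identifies $\fD_n$ with the Fitting ideal of $A_n^+$, using \cite{CG}, and he asks what should be true for other fields. Something must be added to $\fD_n$, since its index is infinite unless the conductor of $K_n$ is a power of $p$. The purpose of this paper is to find the exact Fitting ideal for every real abelian field.

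In Section~\ref{s2} we present $\Cl(F)$ as a quotient of an explicit lattice, and describe by class field theory certain maps from units to the relation module of that lattice. We call them logarithms.

In Section~\ref{s3} we prove that $\Fitt_{\Z[G]}(\Cl(F))$ is generated by determinants formed from the logarithms of a cyclotomic unit (Theorem~\ref{t1}). There is no hypothesis on $F$, and no prime is inverted.

Section~\ref{s4} works over $\Z_p[G]$, where the logarithms can largely be eliminated. We define an ideal
\[
\fF=I_G\Big(\fU\,\fd+\sum_{\ell\mid pf}\fU^{(\ell)}\fd_\ell\Big).
\]
The term $\fU\fd$ enlarges Solomon's ideal by means of subfields, much as he proposed in \cite[Remark~6]{So}. It does not suffice. For $\ell\neq p$ the extra term $\fd_\ell$ comes from functionals defined only on the units congruent to $1$ above $\ell$, and $\fd_p$ is generated by an equivariant $p$-adic $L$-value. Theorem~\ref{t2} shows that $\fF$ annihilates the $p$-parts of $\Cl(F)$ and of (units)/(cyclotomic units), and that it \emph{equals} the Fitting ideal of the former on every non-principal factor of $\Z_p[G]$. Modulo the norm element the same is true on the principal factor if the Sylow $p$-subgroup of $G$ is cyclic.

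In Section~\ref{s5} we return to the tower. We find that $\fD_n$ kills $A_n^+$ for all $n$, and that on non-principal factors `annihilates' can be replaced by `lies in the Fitting ideal of' throughout Solomon's theorem. On the principal factor this replacement is false for every odd $p$.

The closest earlier result known to us is due to Burns, Kurihara and Sano \cite[\S1]{BKS}. They identify ideals such as $\fD_n$ with Fitting ideals of Selmer modules. From this they obtain the Fitting ideals of the $\chi$-part of the class group, for a character $\chi$ of order prime to $p$, \emph{provided that $\chi$ is non-trivial on the decomposition group of every ramified prime}. Under that proviso our extra terms are redundant; its removal is the main point of this paper. Related results on Iwasawa modules are in \cite{Ng2,Oh}. Annihilators of real classes are constructed in \cite{Th,Ru,GKc,BN,All,BKS}, and annihilation by $p$-adic $L$-values goes back to Gras and Oriat \cite{Or}. For the \emph{minus} part of the class group of an abelian field, the Fitting ideal was found away from $2$ by Kurihara and Miura \cite{KM}; for other base fields see \cite{Gr,Ku,DK,AK}. Our Theorem~\ref{t2} is a counterpart of their formula in the plus part.

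We borrow the construction of Ritter and Weiss \cite{RW1}, and Greither's idea \cite{Gr} of combining it with the equivariant Tamagawa number conjecture to reach primitive $L$-values (see also \cite{Ku,AK}). The deep inputs are that conjecture over $\Q$ and the equivariant main conjecture over $\Q$. Both are theorems, and we state them where they are used. What is new is the treatment of the unit group, which has no analogue of positive rank in the minus part.

One limitation should be noted. For $p=2$, and on the principal factor when the Sylow $p$-subgroup is not cyclic, our formula for the Fitting ideal is that of Theorem~\ref{t1}. It is exact, but we have not reduced it to an expression as simple as $\fF$.

Notation: modules, including groups of units, are written additively, and $\Q M$ means $\Q\otimes M$. We write $I_G$ for the augmentation ideal, $N_G=\sum_{g\in G}g$ and $e_G=N_G/|G|$. A character $\psi$ of $G$ has idempotent $e_\psi$ and is identified with a primitive Dirichlet character. If $M$ has a presentation with $m$ generators, then $\Fitt^i(M)$ is generated by the minors of size $m-i$, and $\Fitt=\Fitt^0$. We abbreviate `cohomologically trivial' to `c.t.' and put $\xi_n=\exp(2\pi i/n)$.

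\section{Weil Groups and Logarithms of Units}\label{s2}
For each place $v$ of $\Q$ fix a place $w_v$ of $F$ above it, with $w_\infty$ given by $F\subset\C$. For a prime $\ell$ let $T_\ell\subset D_\ell\subset G$ be the inertia and decomposition groups and let $\varphi_\ell\in D_\ell$ be an arithmetic Frobenius. Set
\[
\nu_\ell=\sum_{\tau\in T_\ell}\tau,\qquad e_\ell=\nu_\ell/|T_\ell|,\qquad P_\ell=1-e_\ell\varphi_\ell^{-1}.
\]
Let $W_\ell$ be the $\Z[G]$-submodule of $\Q[G]$ generated by $\varphi_\ell-1+e_\ell$ and the elements $\tau-1$ for $\tau\in T_\ell$. No character kills all of these, so $\Q W_\ell=\Q[G]$.

If $\cG\to G$ is a group homomorphism, let $\Omega(\cG)$ be the $\Z[G]$-module with generators $d\sigma$ for $\sigma\in\cG$ and relations $d(\sigma\sigma')=d\sigma+\sigma\,d\sigma'$. If the homomorphism has image $D$ and abelian kernel $M$, there is a standard exact sequence
\begin{equation}\label{crowell}
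0\to\Z[G]\otimes_{\Z[D]}M\to\Omega(\cG)\stackrel{\partial}{\to}\Z[G]\to\Z[G/D]\to0,\qquad \partial(d\sigma)=\sigma-1.
\end{equation}
We apply this to the Weil groups $\cW_\ell$ of $F_{w_\ell}/\Q_\ell$ and $\cW$ of $F/\Q$ (see \cite{Ta2}), normalised so that uniformisers correspond to arithmetic Frobenius elements. They are the extensions of $D_\ell$ by $F_{w_\ell}^\times$, and of $G$ by the id\`ele class group $C_F$, given by the fundamental classes. Hence $V_\ell=\Omega(\cW_\ell)$ and $\cV=\Omega(\cW)$ are c.t.\ (see \cite{RW1} or \cite[III.1]{NSW}). Write $U_\ell=(\mathcal O_F\otimes\Z_\ell)^\times$.

\begin{lemma}\label{l1}
There is a surjection $\kappa_\ell:V_\ell\to W_\ell$ with kernel $U_\ell$, such that $\kappa_\ell(d\tau)=\tau-1$ for $\tau$ in the inertia group and $\kappa_\ell(d\varphi)=\varphi-1+e_\ell$ for any Frobenius element $\varphi$. Moreover $\partial=P_\ell\kappa_\ell$ and
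\begin{equation}\label{ord}
\kappa_\ell(u)=|T_\ell|^{-1}\sum_{g\in G}{\rm ord}_{gw_\ell}(u)\,g\qquad\mbox{for } u\in(F\otimes\Q_\ell)^\times.
\end{equation}
\end{lemma}
\bPf The unramified quotient of $\cW_\ell$ is infinite cyclic, so it has a derivation into $e_\ell\Q[G]$ sending Frobenius to $e_\ell$. Adding the derivation $\sigma\mapsto\sigma-1$ defines $\kappa_\ell$. Surjectivity and the equality $\partial=P_\ell\kappa_\ell$ are checked on generators. A uniformiser of $F_{w_\ell}$ is sent to $e_\ell\sum_{0\leq i<[D_\ell:T_\ell]}\varphi_\ell^i=|T_\ell|^{-1}\sum_{g\in D_\ell}g$, which gives (\ref{ord}). Since $\ker\kappa_\ell\subset\ker\partial=(F\otimes\Q_\ell)^\times$, it follows that $\ker\kappa_\ell=U_\ell$.\ePf

Let $S=\{\ell_1,\ldots,\ell_s\}$ be a finite set of primes containing those ramified in $F$. Put
\[
L=\bigoplus_{\ell\in S}W_\ell\,\delta_\ell\subset\Q[G]^S,\qquad
V=(F\otimes\mathbb R)^\times\times\prod_{\ell\in S}V_\ell\times\prod_{\ell\notin S}U_\ell,
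\]
where the $\delta_\ell$ form the standard basis. The module $V$ is c.t.\ and contains the $S$-id\`eles $J_S$, hence the $S$-units $E_S$. The map $\kappa=(\kappa_\ell):V\to L$ is onto, and its kernel is the group $U$ of unit id\`eles. Define $\partial:L\to I_G$ by $\delta_\ell\mapsto P_\ell$. This is onto because the inertia groups generate $G$. Fix local-to-global maps $\cW_\ell\to\cW$ as in \cite{Ta2}. They induce a map $\theta:V\to\cV$ which extends $J_S\to C_F$ and satisfies $\partial\theta=\partial\kappa$. We set
\[
L^0=\ker(\partial:L\to I_G),\qquad V^0=\kappa^{-1}(L^0).
\]
Let $H$ be the Hilbert class field of $F$. The module $\nabla=\Omega(\Gal(H/\Q))$, the analogue of the Alexander module of a link, lies in an exact sequence
\begin{equation}\label{alex}
0\to\Cl(F)\to\nabla\to I_G\to0.
\end{equation}

Call $S$ \emph{large} if the primes above it generate $\Cl(F)$. Let $X_S$ be the group of divisors of degree $0$ supported above $S\cup\{\infty\}$, and let $\cB$ be the free module of those $(x_v)\in\Z[G]^{S\cup\{\infty\}}$ with $\sum x_v=0$. The following is the construction of \cite{RW1} in our setting.

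\begin{prop}\label{p1}
Let $S$ be large. Then $\cA=\ker\theta$ is finitely generated and c.t., $L/\kappa(\cA)\cong\nabla$, and there are exact sequences
\begin{gather}
0\to E\to\cA\stackrel{\kappa}{\to}L^0\to\Cl(F)\to0,\label{rw}\\
0\to E_S\to\cA\to\cB\to X_S\to0.\label{tate}
\end{gather}
The middle map of (\ref{tate}) has coordinates $x_\infty=0$, $x_\ell=P_\ell\kappa_\ell$, and the next sends $(x_v)$ to $\sum x_vw_v$. This sequence represents Tate's canonical class.
\end{prop}
\bPf The sequences (\ref{crowell}) for the $\cW_\ell$ give an exact sequence
\[
0\to J_S\to V\to\Z[G]^{S\cup\{\infty\}}\to\bigoplus_{v\in S\cup\{\infty\}}\Z[G]w_v\to0,
\]
which maps to $0\to C_F\to\cV\to\Z[G]\to\Z\to0$. As $J_S\to C_F$ and $\partial\kappa$ are onto, all four vertical maps are onto. Their kernels form (\ref{tate}), so $\cA$ is finitely generated and c.t. Compatibility with the local and global fundamental classes in this way is what defines Tate's class \cite{Ta1}. Next, map $0\to U\to V\to L\to0$ to $0\to C_F\to\cV\to I_G\to0$. The snake lemma gives (\ref{rw}). Finally $L/\kappa(\cA)\cong\cV/\theta(U)=\Omega(\cW/\theta(U))=\nabla$.\ePf

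To deal with the unit $-1$ we modify $E$ and $\cA$. The signs of the archimedean components give a $G$-map ${\rm sgn}:V\to\F_2[G]$. For $M=E$ or $\cA$ let
\[
\tilde M=\{(u,y)\in M\times\Z[G]:\ y\equiv{\rm sgn}(u)\bmod 2\}.
\]
Then $\Q\tilde M=\Q M\oplus\Q[G]j$ with $j=(0,1)$, and $M$ is the quotient of $\tilde M$ by the free module $\Z[G]\cdot2j$. Since ${\rm sgn}(-1)\neq0$, the module $\tilde M$ is torsion-free. Thus $\tilde\cA$, being c.t., is projective. Its rank is $s+1$ by (\ref{tate}) and Dirichlet's Theorem. The sequence (\ref{rw}) stays exact with $\tilde E$, $\tilde\cA$ in place of $E$, $\cA$.

Now let $S$ be arbitrary again, and choose a presentation
\begin{equation}\label{pres}
0\to Z\to Q\to L^0\to0,\qquad Q=\Z[G]^m,\quad m>s.
\end{equation}
This involves only $G$, the $T_\ell$ and the $\varphi_\ell$. Write $\cH(M)=\Hom_\Z(\tilde E,M)$, with $G$ acting by conjugation. The functor $\cH$ is exact and preserves c.t.\ modules. Let $\iota\in\cH(V^0)^G$ be the natural map $\tilde E\to E\subset V^0$. Note that $\theta(V^0)\subset C_F$ and $\theta\iota=0$. We call $x\in\cH(V^0)$ \emph{admissible} if
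\begin{itemize}
\item[(A1)] $N_Gx=\iota$, and
\item[(A2)] the class of $\theta x$ in $\hat H^{-1}(G,\cH(C_F))$ is zero.
\end{itemize}
A \emph{logarithm} is a map $\Psi=N_Gx'$, where $x'\in\cH(Q)$ lifts $\kappa x$ for some admissible $x$. Since $\kappa\iota=0$, it is a $G$-homomorphism $\tilde E\to Z$.

\begin{lemma}\label{l2}
The logarithms form one coset of $N_G\cH(Z)$ in $\Hom_G(\tilde E,Z)$. If $S$ is large, they are exactly the restrictions to $\tilde E$ of the $G$-linear lifts $\tk:\tilde\cA\to Q$ of $\kappa$.
\end{lemma}
\bPf Both $V$ and $\cV$ are c.t., and $\theta$ identifies $V/V^0$ with $\cV/C_F$. So $\theta:\cH(V^0)\to\cH(C_F)$ is an isomorphism on Tate cohomology. In degree $0$ this shows that (A1) can be solved. In degree $-1$ it shows that a solution can be corrected to satisfy (A2), and is then unique modulo $I_G\cH(V^0)$. Thus $x'$ ranges over one coset of $I_G\cH(Q)+\cH(Z)$, which proves the first claim.

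For large $S$ the inclusion $\tilde E\to\tilde\cA$ equals $N_Gy$ for some $y\in\cH(\tilde\cA)$. The image $x$ of $y$ in $\cH(V^0)$ is admissible, since $\theta x=0$. Taking $x'=\tk y$ shows that $\tk|_{\tilde E}$ is a logarithm. Any $z\in\cH(Z)$ extends $\Z$-linearly to $\tilde\cA$, as $\tilde\cA/\tilde E$ is torsion-free, and $\tk+N_Gz$ is another lift. So the whole coset is obtained.\ePf

\rem The coset is an element of the finite group $\hat H^0(G,\cH(Z))$, which is killed by $|G|$. By Tate--Nakayama duality \cite[III.1]{NSW}, (A2) says that $\theta x\cup c\in H^2(G,C_F)$ has invariant zero for each of the finitely many $c\in H^3(G,\tilde E)$. So logarithms are defined by norm equations and Hasse invariants. One may take for $S$ just the ramified primes.

\medskip
We shall use the following piece of linear algebra twice. In it, $Z^{\wedge r}$ is the span in $\bigwedge^rQ$ of the products of $r$ elements of $Z$.

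\begin{lemma}\label{l3}
Over a commutative ring, let $M$ be finitely generated projective of rank $a$, let $Z$ be a submodule of a free module $Q$, and let $\kappa:M\to Q/Z$ have image $Z'/Z$. Then for $k\geq a$
\[
Z'^{\wedge k}=\sum_{\tk}\tk({\textstyle\bigwedge^a}M)\wedge Z^{\wedge(k-a)},
\]
where $\tk:M\to Q$ runs through the lifts of $\kappa$.
\end{lemma}
\bPf One inclusion is clear, and we check the other at each maximal ideal. Choose functionals $\phi_1,\ldots,\phi_a$ on $M$ which are locally a basis of its dual. Let $v_1,\ldots,v_a$ be the dual basis, and fix a lift $\tk$. The left side is spanned by elements which, after renumbering the $v_i$, have the form
\[
z_1\wedge\dots\wedge z_c\wedge\tk v_{c+1}\wedge\dots\wedge\tk v_a\wedge z,\qquad z_i\in Z,\quad z\in Z^{\wedge(k-a)}.
\]
For $J\subset\{1,\ldots,c\}$ the map $\tk_J=\tk+\sum_{i\in J}\phi_i(\cdot)z_i$ is a lift, and the displayed element is $\sum_J(-1)^{c-|J|}\tk_J(v_1\wedge\dots\wedge v_a)\wedge z$.\ePf

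\section{Cyclotomic Units and the Fitting Ideal over $\Z[G]$}\label{s3}
For a subfield $F'\neq\Q$ of $F$ with conductor $f'$ put $\eps_{F'}=N_{\Q(\mu_{f'})/F'}(1-\xi_{f'})$. If $F_\psi$ is the fixed field of $\ker\psi$, the element
\[
\eps=\sum_{\psi\neq1}[F:F_\psi]^{-1}e_\psi\,\eps_{F_\psi}
\]
lies in $\Q E$. It is the cyclotomic unit with all Euler factors stripped off. Indeed, the norm relations \cite[Lemma~1]{So} give, character by character,
\begin{equation}\label{norm}
(1-e_G)N_{\Q(\mu_n)/F'}(1-\xi_n)=\Big(\prod_{\ell\mid n}P_\ell\Big)N_{F/F'}\eps
\end{equation}
for any conductor $n>1$ and $F'\subset F\cap\Q(\mu_n)$. If $\Log(u)=-\sum_g\log|g(u)|\,g^{-1}$, the classical formula for $L'(0,\psi^{-1})$ reads
\begin{equation}\label{Lprime}
\psi(\Log\,\eps)=2L'(0,\psi^{-1})\qquad(\psi\neq1).
\end{equation}
Define elements of $\bigwedge^s\Q L^0$ and $\bigwedge^{s-1}\Q L^0$ respectively by
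\[
\omega_0=e_G\,\delta_{\ell_1}\wedge\dots\wedge\delta_{\ell_s},\qquad
\omega_1=\sum_{i=1}^s(-1)^{i-1}P_{\ell_i}\,\delta_{\ell_1}\wedge\dots\wedge\widehat{\delta_{\ell_i}}\wedge\dots\wedge\delta_{\ell_s}.
\]
Exterior powers are taken over the group ring. Thus $\omega_1$ is the contraction of $\delta_{\ell_1}\wedge\dots\wedge\delta_{\ell_s}$ by $\partial$.

\begin{thm}\label{t1}
Let $F\neq\Q$ be any real abelian field and $S$ any finite set of primes containing the ramified ones. Choose a presentation (\ref{pres}) and a $\Q[G]$-linear section $\rho:\Q L^0\to\Q Q$. Then $\Fitt_{\Z[G]}(\Cl(F))$ is generated by the elements
\begin{equation}\label{gens}
\Psi(j)\wedge\big(\Psi(\eps)\wedge\rho\omega_1+\rho\omega_0\big)\wedge z_1\wedge\dots\wedge z_{m-s-1}
\end{equation}
of $\bigwedge^m\Q Q=\Q[G]$, where $\Psi$ runs through the logarithms and the $z_i$ through $Z$.
\end{thm}

We first state the result from which the proof starts. Let $S$ be large. The determinant of $\cA$ is the lattice
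\[
\det\cA=\{\alpha\in{\textstyle\bigwedge^s}\Q\cA:\ 2j\wedge\alpha\in{\textstyle\bigwedge^{s+1}}\tilde\cA\}.
\]
Let $\lambda:\C E_S\to\C X_S$ be the isomorphism $u\mapsto-\sum_w\log|u|_w\,w$. Let $\tilde\lambda:\C\cA\to\C\cB$ be any $\C[G]$-map which lifts $\lambda$ on $\C E_S$ and agrees with the middle map of (\ref{tate}) on some complement of $\C E_S$. Then
\begin{equation}\label{etnc}
\tilde\lambda(\det\cA)=\Big(\sum_\psi L_S^*(0,\psi^{-1})e_\psi\Big){\textstyle\bigwedge^s}\cB,
\end{equation}
where $L_S^*(0,\cdot)$ is the leading coefficient of the $L$-function with the Euler factors at $S$ removed. This is the equivariant Tamagawa number conjecture for $F/\Q$ at $0$, expressed through Tate's class as in \cite{Bu} (see also \cite[\S3]{BKS}). It was proved by Burns and Greither \cite{BG} away from $2$ and by Flach \cite{Fl} at $2$.

\begin{prop}\label{p2}
Let $S$ be large, let $\sigma$ be a $\Q[G]$-linear section of $\kappa:\Q\cA\to\Q L^0$ and put $\ba=\eps\wedge\sigma\omega_1+\sigma\omega_0$. Then $\frac12\ba$ is a basis of $\det\cA$. Equivalently, $j\wedge\ba$ is a basis of $\bigwedge^{s+1}\tilde\cA$.
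\end{prop}
\bPf Identify $\bigwedge^s\cB$ with $\Z[G]$ by the form $x_{\ell_1}\wedge\dots\wedge x_{\ell_s}$. By (\ref{etnc}) it suffices to show that the $\psi$-component of $\tilde\lambda(\ba)$ is $-2L_S^*(0,\psi^{-1})$ for each $\psi$. We work in $\psi$-components. Put $P_\ell^*=\log\ell$ if $\psi(D_\ell)=1$ and $P_\ell^*=\psi(P_\ell)$ otherwise. This is the leading coefficient at $z=0$ of $1-\psi^{-1}(\ell)\ell^{-z}$. The places $w_v$ with non-zero $\psi$-component are $w_\infty$ and the $w_\ell$ with $\psi(D_\ell)=1$. Their coefficients in $\lambda(u)$ are $\Log(u)$ and, by (\ref{ord}), $P_\ell^*\kappa_\ell(u)$.

If $\psi=1$, then $\tilde\lambda$ has coordinates $x_\ell=P_\ell^*\kappa_\ell$. It sends $\ba$ to $\prod_{\ell\in S}\log\ell$, as required since $\zeta(0)=-\frac12$.

If $\psi\neq1$, choose $i$ with $\psi(D_{\ell_i})\neq1$ and extend $\Log$ linearly to $e_\psi\C\cA$. Define $\tilde\lambda$ by $x_\infty=\Log$ and $x_\ell=P_\ell^*\kappa_\ell$ for $\ell\neq\ell_i$. This lifts $\lambda$. Since $\lambda$ is bijective, the common kernel of $\Log$ and the $\kappa_\ell$ with $\psi(D_\ell)=1$ is a complement of $e_\psi\C E_S$, and on it $\tilde\lambda$ agrees with the map in (\ref{tate}). As $\sum x_v=0$ we have
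\[
x_{\ell_1}\wedge\dots\wedge x_{\ell_s}=(-1)^i\,x_\infty\wedge x_{\ell_1}\wedge\dots\wedge\widehat{x_{\ell_i}}\wedge\dots\wedge x_{\ell_s}.
\]
Since $\kappa(\eps)=0$, the value of $\tilde\lambda(\ba)$ is therefore $-\psi(\Log\,\eps)\prod_{\ell\in S}P_\ell^*$. Now use (\ref{Lprime}).\ePf

\rem Conventions for the signs of $\lambda$ and of Tate's class vary, so we record why ours must be the right ones in (\ref{etnc}). If a prime $q$ is added to a large set $S$, the old module $\cA$ is the kernel of the surjection $\kappa_q$ from the new one onto $\Z[G]$. Hence the conclusions of Proposition~\ref{p2} for $S$ and $S\cup\{q\}$ are equivalent. Reversing one sign would multiply $e_\psi\ba$ by $(-1)^{\dim e_\psi\C X_S}$. The two conclusions would then differ by the factor $1-2|D_q|^{-1}\sum_{g\in D_q}g$, and would contradict each other whenever $|D_q|>2$.

\medskip
\noindent{\sc Proof of Theorem~\ref{t1}}\ Suppose we add to $S$ a prime $q$ which splits completely in $F$. Then $W_q=\Z[G]$ and $P_q=0$, so $L^0$ acquires a free summand $\Z[G]\delta_q$. Add the same summand to $Q$. Then $Z$ is unchanged and $\omega_i$ becomes $\omega_i\wedge\delta_q$. Admissible maps stay admissible, so by Lemma~\ref{l2} the set of logarithms is unchanged. Thus the elements (\ref{gens}) change at most in sign. Every ideal class contains a completely split prime, so we may assume that $S$ is large.

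Next, (\ref{gens}) does not depend on $\rho$. Indeed $e_\psi\C Z$ has dimension $m-s+1$ for $\psi\neq1$ and $m-s$ for $\psi=1$, and the $\psi$-component of (\ref{gens}) already has that many factors in $\C Z$.

By (\ref{rw}), Lemma~\ref{l3} with $k=m$, and Proposition~\ref{p2}, the Fitting ideal is the sum of $\tk(j\wedge\ba)\wedge Z^{\wedge(m-s-1)}$ over all lifts $\tk:\tilde\cA\to Q$. Each summand is spanned by the elements (\ref{gens}) with $\Psi=\tk|_{\tilde E}$ and $\rho=\tk\sigma$. Lemma~\ref{l2} completes the proof.\ePf

\section{The Case of an Odd Prime: the Ideal $\fF$}\label{s4}
Let $p$ be odd, $R=\Z_p[G]$ and $\bar R=(1-e_G)R\cong R/N_GR$. Write $G=\Delta\times\Pi$, where $\Pi$ is the Sylow $p$-subgroup. The ring $R$ is a product of local rings, its \emph{factors}. The \emph{principal} factor is $\Z_p[\Pi]$, on which $\Delta$ acts trivially. The others are also factors of $\bar R$.

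Let $C\subset E$ be generated by the units $(g-1)\eps_{F'}$ for $g\in G$ and $\Q\neq F'\subset F$. It is contained in Sinnott's group of circular units \cite{Si}. Let $\Sigma$ be the set of primes dividing $pf$. For $\ell\neq p$ let $E_\ell$ be the group of units congruent to $1$ modulo every prime above $\ell$. \emph{From now on $E$, $E_\ell$, $E_S$, $C$, $\Cl(F)$, $\nabla$, $I_G$, $W_\ell$, $L$ and $\cA$ are understood to be tensored with $\Z_p$.}

For an $R$-lattice $M$ write $M^*=\Hom_R(M,R)$. Since $M^*\cong\Hom_{\Z_p}(M,\Z_p)$, lattices are reflexive, and functionals extend from any sublattice with torsion-free quotient. If $M$ has finite index in $E$, put
\[
\fd(M)=\{\Phi(\eps):\Phi\in M^*\}\subset\Q\bar R,\qquad \fd=\fd(E).
\]
Put $h_\ell=1-\ell e_\ell\varphi_\ell^{-1}$, a unit of $\Q[G]$, and define
\[
\fd_\ell=h_\ell\,\fd(E_\ell)\quad(\ell\neq p),\qquad\quad
\fd_p=R\cdot\sum_\psi\Big(L_p(1,\psi)\prod_{\ell\mid f,\ \ell\nmid pf_\psi}\frac{-\psi(\ell)}{\ell}\Big)e_\psi.
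\]
Here $L_p$ is the Kubota--Leopoldt $L$-function, $f_\psi$ is the conductor, and $\psi$ runs through the non-trivial $p$-adic characters of $G$ for which $\psi(D_p)$ is a $p$-group. Finally, as in the minus part \cite{Si,Gr,Ku}, let
\[
\fU_\ell=R\nu_\ell+RP_\ell,\qquad\fU=\prod_q\fU_q,\qquad\fU^{(\ell)}=\prod_{q\neq\ell}\fU_q.
\]
The products are finite, since $\fU_q=R$ for unramified $q$. We set
\[
\fF=\fF(F)=I_G\Big(\fU\,\fd+\sum_{\ell\in\Sigma}\fU^{(\ell)}\fd_\ell\Big).
\]

\begin{thm}\label{t2}
Let $F\neq\Q$ be any real abelian field and $p$ any odd prime.
\begin{itemize}
\item[(i)] $N_G$ annihilates $\nabla$, and $\fF=\Fitt^1_{\bar R}(\nabla)$. In particular $\fF\subset\bar R$.
\item[(ii)] On every non-principal factor of $R$ we have $\Fitt_R(\Cl(F))=\fF$. If $\Pi$ is cyclic then $\Fitt_{\bar R}(\Cl(F))=\fF$.
\item[(iii)] In all cases $\fF$ contains $\fU\fd$ and annihilates both $\Cl(F)$ and $E/C$.
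\end{itemize}
\end{thm}

For the proof we fix a factor $\cR$ of $R$, and replace all modules and elements by their components over $\cR$ without changing notation. Let $S$ be a large set obtained by adding completely split primes to $\Sigma$. Then $\cA$ is free of rank $s$ over $\cR$, and $\ba$ is a basis of $\bigwedge^s\cA$.

Let $\hat V_\ell$ be the universal module for continuous derivations of $\Gal(\bar\Q_\ell/\Q_\ell)$ into profinite $\cR$-modules. It lies in the profinite analogue of (\ref{crowell}), whose first term is the pro-$p$ completion of $(F\otimes\Q_\ell)^\times$. So $\kappa_\ell$ factors through the natural map $V_\ell\to\hat V_\ell$, and the kernel of $\hat V_\ell\to W_\ell$ is the pro-$p$ completion $\hat U_\ell$ of $U_\ell$.

\begin{lemma}\label{l4}
For each $\ell$ there are generators $\alpha_\ell,\beta_\ell$ of $W_\ell$ such that the resulting map $\cR^2\to W_\ell$ has kernel $\fU_\ell b_\ell$, where $b_\ell=(\beta_\ell,-\alpha_\ell)$, and such that the following hold.
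\begin{itemize}
\item[(a)] If $\ell\neq p$, this map factors through an isomorphism $\cR^2/\cR h_\ell b_\ell\cong\hat V_\ell$.
\item[(b)] If $\ell=p$ and $D_p$ maps to a $p$-group in $\cR^\times$, it factors through an isomorphism $\cR^2\cong\hat V_p$. If $D_p$ does not map to a $p$-group, then $\fU_p$ is free.
\item[(c)] If $\cR$ is principal, then $\alpha_\ell=\tau-1$ with $\tau\in T_\ell$, and $\beta_\ell$ has augmentation $1$.
\end{itemize}
\end{lemma}
\bPf We drop the subscript $\ell$. For any two generators the kernel is $W^{-1}b$, where $W^{-1}=\{u\in\Q\cR:uW\subset\cR\}$. Clearly $\fU\subset W^{-1}$.

Suppose first that $\ell\neq p$ and $T$ maps to a $p$-group in $\cR^\times$, or that $\ell=p$ and $D$ does. In the former case derivations factor through the tame Galois group of $\Q_\ell$. This is generated by an inertia element $\tau$ and a Frobenius element $\varphi$, with the single relation $\varphi\tau=\tau^\ell\varphi$. In the latter case they factor through the maximal pro-$p$ quotient, which is free on such a pair $\tau,\varphi$ because $p$ is odd. (See \cite[VII.5]{NSW}.) In both cases $\tau$ generates the image of $T$. Send the basis of $\cR^2$ to $d\tau$ and $d\varphi$, so that $\alpha=\tau-1$ and $\beta=\varphi-1+e$. This gives (b) and (c). For $\ell\neq p$ we have $\tau^{\ell-1}=1$ in $\cR$, so $1+\tau+\dots+\tau^{\ell-1}=1+(\ell-1)e$. Applying $d$ to the tame relation therefore gives the single relation
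\[
\big(\varphi-1-(\ell-1)e\big)\,d\tau-(\tau-1)\,d\varphi=0.
\]
Its coefficient vector is $hb$, which proves (a). Now let $u\in W^{-1}$. The element $u(\tau-1)$ of $\cR$ is killed by $\nu$, so it equals $r(\tau-1)$ for some $r\in\cR$. Then $u'=u-rP$ satisfies $u'=eu'$, so $u'\varphi=u'\beta\in\cR^T=\nu\cR$. Thus $u\in\fU$.

In the remaining cases $D$ does not map to a $p$-group. Then $g-1$ is a unit of $\cR$ for some $g\in D$, so $PW=\cR$. Take $\alpha=0$ and $\beta=P^{-1}$. We get $W^{-1}=\cR P=\fU$. If $\ell\neq p$, then $T$ does not map to a $p$-group, so $e=0$ and $P=h=1$. Also $\hat U=0$, because $T$ acts trivially on the residue fields. So (a) holds again.\ePf

Let $Q=\bigoplus_{\ell\in S}\cR^2$. It maps onto $L$ with kernel $Z=\bigoplus\fU_\ell b_\ell$. Any lift $\tk:\cA\to Q$ of $\kappa$ has the form $\sum_\ell\Psi_\ell(\cdot)b_\ell$ on $E$, for certain maps $\Psi_\ell:E\to\fU_\ell$. We fix one lift, requiring its $\ell$-component to lift $\cA\to\hat V_\ell$ whenever Lemma~\ref{l4} presents $\hat V_\ell$.

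\begin{prop}\label{p3}
For this lift, $\cR\Psi_\ell(\eps)+\fU_\ell\fd$ equals $\fd_\ell+\fU_\ell\fd$ if $\ell\in\Sigma$, and $\fU_\ell\fd$ if $\ell\in S\setminus\Sigma$.
\end{prop}
\bPf If $\fU_\ell$ is free then $\Psi_\ell\in\fU_\ell E^*$. This settles the case $\ell\notin\Sigma$. It also settles $\ell=p$ when $D_p$ does not map to a $p$-group, for then $\fd_p=0$.

Let $\ell\neq p$. By Lemma~\ref{l4}(a), $\hat U_\ell\cong\fU_\ell/\cR h_\ell$, and $\Psi_\ell$ lifts the natural map $E\to\hat U_\ell$, whose kernel is $E_\ell$. Hence
\[
E_\ell=\{u\in E:\ h_\ell^{-1}\Psi_\ell(u)\in\cR\}.
\]
So $E_\ell$ is the lattice dual to $E^*+\cR h_\ell^{-1}\Psi_\ell$, and by reflexivity the latter is $E_\ell^*$. Therefore $\fd_\ell=h_\ell\fd+\cR\Psi_\ell(\eps)$. As $h_\ell\in\fU_\ell$, the claim follows.

Finally let $\ell=p$, with $D_p$ mapping to a $p$-group. Let $F_\infty/F$ be the cyclotomic $\Z_p$-extension and $\Lambda=\Z_p[[\Gal(F_\infty/\Q)]]$. Let $\cG$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. Let $Y_\infty$ be the universal module for continuous derivations of $\cG$ into profinite $\Lambda$-modules, with its map $\partial$ onto the augmentation ideal of $\Lambda$. Let $\zeta_\Sigma$ be the pseudo-measure whose value at each character $\psi\neq1$ of finite order is
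\[
L_p(1,\psi)\prod_{q\in\Sigma,\ q\neq p}(1-\psi(q)/q).
\]
The equivariant main conjecture says that
\begin{equation}\label{emc}
\Fitt_\Lambda(Y_\infty/\Lambda y)=\Lambda\,\partial(y)\,\zeta_\Sigma\quad\mbox{whenever $\partial(y)$ is a non-zero-divisor.}
\end{equation}
It was proved by Ritter and Weiss \cite{RW2} (see also \cite{Ng1}) under the hypothesis $\mu=0$, which holds by \cite{FW}. Choose $y$ such that $\partial(y)$ maps to $|G|-N_G$ in $R$. We can make $\partial(y)$ a non-zero-divisor by adding to it a suitable integer multiple of $\gamma-1$, where $\gamma$ generates $\Gal(F_\infty/F)$.

The module $Y=\cR\otimes_\Lambda Y_\infty$ is an extension of $I_G$ by the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $\Sigma$. The sequence
\[
\cA\to\bigoplus_{q\in\Sigma}\hat V_q\oplus\bigoplus_{q\in S\setminus\Sigma}W_q\to Y\to0
\]
induced by $\theta$ is exact. Indeed, it is a complex, and the last map is onto because $\theta$ is. By (\ref{tate}), an element of its kernel can be adjusted by $\cA$ so that $\partial$ kills each component. It is then a (completed) $S$-id\`ele with trivial Artin symbol, so it comes from $E_S$ by class field theory.

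Consequently $Y/\cR y$ is the quotient of $Q=\cR^{2s}$ by $2s$ relations: the images under $\tk$ of a basis of $\cA$, the $h_qb_q$ for $q\in\Sigma\setminus\{p\}$, the $b_q$ for $q\in S\setminus\Sigma$, and a lift of $y$. To compute their determinant we use the identity
\begin{equation}\label{wedge}
(1-e_G)\,\tk(\ba)\wedge\bigwedge_{q\neq\ell}b_q=\pm\Psi_\ell(\eps)\,\partial({\rm vol}),
\end{equation}
valid for every lift $\tk$ and every $\ell\in S$. Here vol is the standard basis of $\bigwedge^{2s}Q$ and $\partial({\rm vol})$ is its contraction by $\partial:Q\to L\to I_G$. To see (\ref{wedge}), note that its left side is $\pm\Psi_\ell(\eps)\,\tk\sigma\omega_1\wedge\bigwedge_qb_q$. As the $b_q$ span $\Q Z$, we may replace $\tk\sigma$ by the section $\delta_q\mapsto c_q$, where $c_q$ lies in the $q$th summand $\Q\cR^2$. The product becomes $\partial(\bigwedge_qc_q\wedge\bigwedge_qb_q)$, and $\det(b_q,c_q)=1$. This proves (\ref{wedge}).

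Taking $\ell=p$, we find that $1-e_G$ times our determinant generates the same module as $|G|\,\Psi_p(\eps)\prod_{q\in\Sigma,q\neq p}h_q$. Compare this with the image of (\ref{emc}). Since $(1-\psi(q)/q)/\psi(h_q)$ is $1$ for $q\mid f_\psi$ and $-\psi(q)/q$ otherwise, we obtain $\cR\Psi_p(\eps)=\fd_p$.\ePf

\noindent{\sc Proof of Theorem~\ref{t2}}\ (i) Each $\ell\in S$ is an element of $E_S\subset\cA$, and $\kappa(\ell)=N_G\delta_\ell$ by (\ref{ord}). These elements span $N_GL$, so $N_G\nabla=0$. Hence $\Fitt^1_{\bar R}(\nabla)=(1-e_G)\Fitt^1_R(\nabla)$.

Now $\nabla=Q/(\tk(\cA)+Z)$. By Lemma~\ref{l3} with $k=2s-1$, the ideal $\Fitt^1_R(\nabla)$ is generated by the coordinates of the elements of $\fU^{(\ell)}\,\tk(\ba)\wedge\bigwedge_{q\neq\ell}b_q$, as $\ell$ and $\tk$ vary. The coordinates of $\partial({\rm vol})$ generate $I_G$. Since $\cA^*\to E^*$ is onto, $\Psi_\ell$ runs through a coset of $\fU_\ell E^*$ as $\tk$ varies. So (\ref{wedge}) gives, in terms of our fixed lift,
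\begin{equation}\label{Fpsi}
\Fitt^1_{\bar R}(\nabla)=I_G\sum_{\ell\in S}\fU^{(\ell)}\big(\cR\Psi_\ell(\eps)+\fU_\ell\fd\big).
\end{equation}
This is $\fF$, by Proposition~\ref{p3}.

(ii) If $\cR$ is non-principal or $\Pi$ is cyclic, then $I_G$ is free of rank one over $(1-e_G)\cR$. So (\ref{alex}) splits over that ring, and $\Fitt^1(\nabla)=\Fitt(\Cl(F))$.

(iii) The inclusion $\fU\fd\subset\fF$ is clear if $I_G=\cR$, so let $\cR$ be principal. As $\cA$ is c.t., each $\ell\in S$ is $N_Ga_\ell$ for some $a_\ell\in\cA$. Then $e_G\kappa(a_\ell)=e_G\delta_\ell$. Consider the map $\cA\to\cR^S$ which takes the second coordinate of each component of $\tk$. By Lemma~\ref{l4}(c) it sends the $a_\ell$ to the standard basis modulo $I_G$, so it is an isomorphism. These coordinates thus generate $\cA^*$, and their restrictions $-\alpha_\ell\Psi_\ell$ generate $E^*$. But $\alpha_\ell\fU_\ell=\alpha_\ell\cR\subset I_G$. Hence $\fU\fd\subset I_G\sum_\ell\fU^{(\ell)}\Psi_\ell(\eps)\subset\fF$.

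Next let $\cR$ be any factor, and present $\nabla$ over $(1-e_G)\cR$ with $r$ generators. The relation module has constant rank $r-1$. If $x$ lifts an element of the finite submodule $\Cl(F)$ and $z_1,\ldots,z_{r-1}$ are relations, then $x\wedge z_1\wedge\dots\wedge z_{r-1}=0$. Contracting by $r-1$ coordinate functionals shows that $x$ times any maximal minor of $(z_1,\ldots,z_{r-1})$ is a relation. So $\fF$ kills $\Cl(F)$, by (i).

Finally, $\Q E$ is generated by $\eps$, so $\Phi(\eps)u=\Phi(u)\eps$ for all $u\in E$ and all $\Phi:E\to\Q\cR$. Thus (\ref{Fpsi}) gives $\fF E\subset I_G\fU\eps$. The module $\fU$ is generated by the products $\prod_{\ell\in J}\nu_\ell\prod_{\ell\mid f,\,\ell\notin J}P_\ell$, where $J$ is a set of ramified primes. Let $F'$ be the largest subfield unramified at $J$. Then $\prod_{\ell\in J}\nu_\ell$ is a multiple of $N_{F/F'}$, and $P_\ell$ acts on $F'$ as $1-\varphi_\ell^{-1}$ if $\ell$ is unramified in $F'$. By (\ref{norm}), the generator sends $\eps$ into $(1-e_G)R\,\eps_{F'}$ (or to $0$, if $F'=\Q$). Hence $I_G\fU\eps\subset C$.\ePf

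\rem The terms $\fd_\ell$ cannot be omitted. Take $F=\Q(\sqrt2,\cos\frac{2\pi}7)$, $p=3$ and the non-principal factor $\cR\cong\Z_3[T_7]$. As $7$ splits in $\Q(\sqrt2)$, we have $\fU=\cR\nu_7+\cR(1-e_7)$. So $\fU\fd$ is stable under $e_7\notin\cR$ and is a proper ideal. On the other hand, $1+\sqrt2\equiv4$ is not a cube modulo $3-\sqrt2$. Chevalley's formula for $F/\Q(\sqrt2)$ then shows that the class number of $F$ is prime to $3$, so $\fF=\cR$. Thus $\fF$ can be strictly larger than the enlarged ideal $\fU\fd$.

\section{The Ideals $\fD_n$ and $\fD_\infty$}\label{s5}
We return to the tower of the Introduction, ignoring the trivial case $K_n^+=\Q$. Let $f_n$ be the conductor of $K_n$ and $\eps_n=N_{\Q(\mu_{f_n})/K_n^+}(1-\xi_{f_n})$. By \cite[Prop.~3]{So}, $\fD_n$ is the set of values at $\eps_n$ of the equivariant maps from the $p$-units of $K_n^+$ to $\Z_p[G_n^+]$. It is the image of the ideal $\fD_\infty$ of $\Lambda^+=\varprojlim\Z_p[G_n^+]$. Choose $n_0$ so that $K_\infty/K_{n_0}$ is totally ramified above $p$. The prime-to-$p$ part $\Delta$ of $G_n^+$ does not depend on $n$, and $e'=1-|\Delta|^{-1}\sum_{g\in\Delta}g$ is the idempotent of the non-principal factors.

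\begin{thm}\label{t3}
Let $K$ be any abelian field and $p$ any odd prime.
\begin{itemize}
\item[(i)] $\fD_n$ annihilates $A_n^+$ for every $n\geq0$.
\item[(ii)] $e'\fD_n\subset e'\fF(K_n^+)=e'\Fitt_{\Z_p[G_n^+]}(A_n^+)$ for every $n\geq0$.
\item[(iii)] $e'\fD_\infty\subset\varprojlim_{n\geq n_0}e'\fF(K_n^+)=e'\Fitt_{\Lambda^+}(X_\infty^+)$.
\end{itemize}
\end{thm}
\bPf Take $F=K_n^+$. By (\ref{norm}), $(1-e_G)\eps_n=\prod_{\ell\mid f_n}P_\ell\cdot\eps$ lies in $\fU\eps$. Hence $(1-e_G)\fD_n\subset\fU\fd$. Since $N_G$ kills $A_n^+$, Theorem~\ref{t2} gives (i) and (ii).

For (iii) we pass to the limit, as in \cite{GK}. For $n\geq n_0$ the map $X_\infty^+\to A_n^+$ is onto, so $\Fitt(X_\infty^+)\subset\varprojlim\Fitt(A_n^+)$. If $\fa$ is an open ideal of $\Lambda^+$, then $X_\infty^+/\fa X_\infty^+=A_n^+/\fa A_n^+$ for large $n$, so the two ideals agree modulo $\fa$. Both are closed, so they are equal.\ePf

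The idempotent $e'$ cannot be removed. The obstruction is the classical fact that central class fields force the class group to have many generators. Failures of a similar kind in the minus part were found in \cite{GK}.

\begin{prop}\label{p4}
Let $t\geq4$ and let $\ell_1,\ldots,\ell_t$ be distinct primes congruent to $1$ modulo $p$ but not modulo $p^2$. Let $K$ be the compositum of the subfields of degree $p$ of the $\Q(\mu_{\ell_i})$. Then $\fD_n\not\subset\Fitt(A_n^+)$ whenever $p^n>t$, and $\fD_\infty\not\subset\Fitt(X_\infty^+)$.
\end{prop}
\bPf Take $F=K_n^+$ and work over the principal factor $\cR=\Z_p[\Pi]$, with maximal ideal $\fm$. Put $d=t+1$. Then $\Pi$ has rank $d$ and exactly $d$ primes ramify. Write $r_i(M)=\dim{\rm Tor}_i^{\cR}(M,\F_p)$. The presentation $\nabla=Q/(\tk(\cA)+Z)$ has $2s$ generators and at most $2s+d$ relations, so $r_1(\nabla)-r_0(\nabla)\leq d$. Also $r_0(I_G)=d$ and $r_1(I_G)=\dim H_2(\Pi,\F_p)=d(d+1)/2$. From (\ref{alex}) we get
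\[
r_0(A_n^+)\ \geq\ r_1(I_G)-r_0(I_G)-d\ =\ d(d-3)/2\ \geq\ d.
\]
Hence $\Fitt_{\cR}(A_n^+)\subset\fm^{t+1}$.

Let $\Gamma$ be the Galois group of the subfield of degree $p^n$ of $\Q(\mu_{p^{n+1}})$, and map $\cR$ onto $\F_p[\Gamma]\cong\F_p[X]/(X^{p^n})$. By \cite[Cor.~2]{So}, the image of $\fD_n$ is $\prod_i(1-\varphi_{\ell_i}^{-1})$ times the image of the corresponding ideal for $K=\Q$. The latter image is the unit ideal \cite[\S7]{So}, and each $\varphi_{\ell_i}$ generates $\Gamma$. So the image of $\fD_n$ is $(X^t)$. As $p^n>t$, this is not contained in $(X^{t+1})$, which proves the first claim. The second follows, since $X_\infty^+$ maps onto $A_n^+$ for large $n$.\ePf

\noindent For example, one may take $p=3$ and the primes $7$, $13$, $31$ and $43$.

\end{document}
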